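\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Stochastic shadow Gierer-Meinhardt system]
{The exact range of global existence for the stochastic shadow Gierer-Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents for which the stochastic shadow Gierer-Meinhardt system on a smooth bounded domain of $\R^d$ is globally solvable. If the numbers $\frac{p-1}{\alpha}$, $\frac{q}{\beta+1}$ and $\frac{2}{d+2}$ are not all equal, then all solutions are global if and only if the first number does not exceed the other two. Otherwise suitable non-random data blow up with probability arbitrarily close to one. If the three numbers are equal, then all solutions are global on domains of small volume, and blow-up occurs on every domain of large volume. A large deviation principle holds wherever we prove global existence.
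\end{abstract}

\maketitle

\section{Introduction}

Turing \cite{Tu} showed that diffusion can destabilise a uniform state and so create patterns. A standard model of this mechanism is the activator-inhibitor system of Gierer and Meinhardt \cite{GM},
\begin{equation}\label{e:full}
\p_t u=d_1\Delta u-u+\frac{u^p}{\xi^q},\qquad
\tau\p_t \xi=d_2\Delta \xi-\xi+\frac{u^\alpha}{\xi^\beta},
\end{equation}
with Neumann conditions on a smooth bounded domain $\Om\subset\R^d$, $d\ge1$. Throughout we assume $p>1$, $q>0$, $\alpha>0$, $\beta>-1$, and we write
\[
\rho=\frac{p-1}{\alpha},\qquad \kappa=\frac{q}{\beta+1},\qquad \rho_d=\frac{2}{d+2}.
\]
Jiang \cite{Ji} proved global existence for \eqref{e:full} when $\rho<\min\{\kappa,1\}$. The borderline $\rho=\kappa<1$ was treated in \cite{LPS,SS}. Blow-up for the kinetic system was analysed in \cite{NST}.

Letting $d_2\to\infty$ leads to the shadow system (\cite{Ke,Ni}), in which $\xi$ depends on time only and $u^\alpha$ is replaced by its mean $\overline{u^\alpha}=|\Om|^{-1}\int_\Om u^\alpha\,\dif x$. Under the usual condition $\rho<\kappa$, Li and Ni \cite{LN} proved global existence for $\rho<\rho_d$, and Phan \cite{Ph} for $\rho=\rho_d$. Li and Yip \cite{LY} constructed radial blow-up solutions for $\rho>\rho_d$. For the different, scalar problem with $\tau=0$, blow-up profiles on general domains were obtained in \cite{DKZ,DGKZ}.

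This paper is about the shadow system with random migrations,
\begin{equation}\label{e:SGM}
\begin{cases}
\p_t u=\Delta u-u+\dfrac{u^p}{\xi^q} & \text{in }\Om,\\[2mm]
\dif\xi=-\xi\,\dif t+\dfrac{\overline{u^\alpha}}{\xi^\beta}\,\dif t+\e\xi\,\dif B_t,\\[2mm]
\p_\nu u=0 & \text{on }\p\Om,\\[1mm]
u(0)=v,\quad \xi(0)=\zeta,
\end{cases}
\end{equation}
where $B$ is a standard real Brownian motion, $\e\ge0$, $0\le v\in C(\Ob)$ and $\zeta>0$. It was introduced by Winter, Xu, Zhai and Zhang \cite{WXZZ}. They proved global existence and a large deviation principle for
\[
\rho<\min\{\kappa,\rho_d\},
\]
and asked when blow-up occurs. Other boundary conditions were considered in \cite{AKN}. Li and Xu \cite{LX} gave a partial answer: if $\Om$ is a ball, $p\ge\alpha$ and $\rho>\rho_d$, then suitable random radial data blow up almost surely, and large amplitudes give early blow-up with positive probability.

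\vskip 3mm

We answer the question for all exponents. Let $T_*=T_*(v,\zeta)\in(0,\infty]$ be the life span of the unique maximal solution of \eqref{e:SGM}, see Section 2.

\begin{thm}\label{t:main}
Assume that $\rho$, $\kappa$ and $\rho_d$ are not all equal.
\begin{itemize}
\item[(a)] If $\rho\le\min\{\kappa,\rho_d\}$, then for all $0\le v\in C(\Ob)$ and $\zeta>0$, Eq.~\eqref{e:SGM} has a unique global solution. Almost surely $(u,\xi)\in C([0,\infty);C(\Ob)\times\R)$, $u\ge0$, and $\xi(t)\ge\zeta\re^{-(1+\e^2/2)t+\e B_t}$ for all $t\ge0$.
\item[(b)] If $\rho>\min\{\kappa,\rho_d\}$, then for every $\zeta>0$ there are non-random positive functions $v_j\in C^\infty(\Ob)$ such that $T_*(v_j,\zeta)\to0$ almost surely as $j\to\infty$. In particular $\PP(T_*(v_j,\zeta)\le t)\to1$ for every $t>0$.
\end{itemize}
\end{thm}

One might expect (a) to remain true when the three numbers are equal. It does not: the answer then depends on the volume of the domain.

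\begin{thm}\label{t:corner}
Assume that $\rho=\kappa=\rho_d$. There are constants $0<c_1<c_2<\infty$, depending only on $d$ and $p$, with the following properties.
\begin{itemize}
\item[(a)] If $|\Om|\le c_1(\beta+1)$, the conclusion of Theorem \ref{t:main}(a) holds.
\item[(b)] If $|\Om|\ge c_2(\beta+1)$, the conclusion of Theorem \ref{t:main}(b) holds.
\end{itemize}
\end{thm}

Thus \eqref{e:SGM} is globally solvable for all data on all smooth bounded domains of $\R^d$ exactly when $\rho\le\min\{\kappa,\rho_d\}$ and at least one of $\kappa,\rho_d$ is larger than $\rho$. Under the condition $\rho<\kappa$ of \cite{WXZZ}, the criterion on each domain is simply $\rho\le\rho_d$. For example, the classical exponents $(p,q,\alpha,\beta)=(2,1,2,0)$ give global existence if and only if $d\le2$, and the planar case is not covered by \cite{WXZZ}. Theorem \ref{t:main}(b) removes from the result of \cite{LX} the symmetry of the domain, the restriction $p\ge\alpha$ and the randomness of the data. To our knowledge, Theorem \ref{t:corner}, the case $\rho=\kappa$ of Theorem \ref{t:main}(a), and blow-up on arbitrary domains in the whole range $\rho>\rho_d$ are new even for $\e=0$. We do not decide what happens for the intermediate volumes in Theorem \ref{t:corner}.

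\vskip 3mm

All our arguments work path by path. We factor out a geometric Brownian motion, which makes the inhibitor monotone, as in \cite{LX} and in the representation formula for $\xi^{1+\beta}$ in \cite{WXZZ}. For global existence we use the idea of \cite{LN} that the inhibitor equation controls a space-time integral of $u^\alpha$. We combine it with an energy inequality whose leading constant does not depend on the domain.

The main work is in the blow-up proof. The argument of \cite{LX} rests on radial estimates of Friedman-McLeod type \cite{FM}, which are not available on a general domain. Instead we show that, near the peak, the Hessian of $u^{1-p}$ stays between two explicit multiples of the identity. The form of these barriers is suggested by the blow-up profile of the semilinear heat equation (\cite{BK,MZ}), and they are propagated by a maximum principle for matrices in the manner of Hamilton \cite{Ha}. The coefficient of the nonlinearity is never differentiated, so it may be as rough as the noise. It may also tend to zero at the blow-up time, as it must in Theorem \ref{t:corner}(b).

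\vskip 3mm

Section 2 contains the local theory. Parts (a) of the two theorems are proved in Section 3 and parts (b) in Section 4. Section 5 treats large deviations, and Section 6 discusses what remains open.

\section{Local existence and uniqueness}

Put $X_t=\e B_t-\e^2t/2$ and
\begin{equation}\label{e:change}
U(t)=\re^tu(t),\qquad z(t)=\big(\re^{t-X_t}\xi(t)\big)^{1+\beta}.
\end{equation}
By It\^o's formula, $\dif(\re^{t-X_t}\xi)=\re^{t-X_t}\,\overline{u^\alpha}\,\xi^{-\beta}\dif t$. Hence, for $\xi>0$, Eq.~\eqref{e:SGM} is equivalent to
\begin{equation}\label{e:path}
\begin{cases}
\p_tU=\Delta U+a(t)z^{-\kappa}U^p,\qquad \p_\nu U=0,\\
z'=(1+\beta)\,b(t)\,\overline{U^\alpha},\\
U(0)=v,\qquad z(0)=z_0:=\zeta^{1+\beta},
\end{cases}
\end{equation}
where
\[
a(t)=\re^{(1-p+q)t-qX_t},\qquad b(t)=\re^{(1+\beta-\alpha)t-(1+\beta)X_t}.
\]
We shall need the identity
\begin{equation}\label{e:ab}
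a^{1/\rho}=b\qquad\text{if }\rho=\kappa .
\end{equation}
From now on $X$ is \emph{any} continuous real function with $X_0=0$. Solutions are understood in the mild sense. By parabolic regularity they are strong solutions for $t>0$.

\begin{lem}\label{l:local}
Eq.~\eqref{e:path} has a unique maximal solution $(U,z)\in C([0,T_*);C(\Ob)\times\R)$ with $U\ge0$, and $z$ is nondecreasing. If $T_*<\infty$, then $\sup_{t<T_*}\|U(t)\|_\infty=\infty$. For each $T>0$, the set of paths $X|_{[0,T]}$ with $T_*>T$ is open in the uniform norm, and on this set the solution on $[0,T]$ depends continuously on $X|_{[0,T]}$.
\end{lem}

\begin{proof}
For $0\le V\in C(\Ob\times[0,T])$, let $U_V\ge0$ solve $\p_tU=\Delta U+VU$, $\p_\nu U=0$, $U(0)=v$, and put
\[
z_V(t)=z_0+(1+\beta)\int_0^tb\,\overline{U_V^\alpha}\,\dif\tau,\qquad
\mathcal F(V)=a\,z_V^{-\kappa}\,U_V^{p-1}.
\]
Solutions of \eqref{e:path} correspond to fixed points of $\mathcal F$. Let $0\le V_1,V_2\le M$ and $\delta(t)=\int_0^t\|V_1-V_2\|_\infty\dif\tau$. The comparison principle gives
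\[
U_{V_i}\le\re^{Mt}\|v\|_\infty,\qquad
\re^{-\delta(t)}U_{V_1}\le U_{V_2}\le\re^{\delta(t)}U_{V_1}.
\]
Therefore $\|U_{V_1}^\gamma-U_{V_2}^\gamma\|_\infty\le\gamma(\re^{Mt}\|v\|_\infty)^\gamma\delta(t)$ for every $\gamma>0$. Since $z_{V_i}\ge z_0$, we get
\begin{equation}\label{e:lip}
\|\mathcal F(V_1)(t)-\mathcal F(V_2)(t)\|_\infty\le C\int_0^t\|V_1-V_2\|_\infty\dif\tau .
\end{equation}
With $M=1+2z_0^{-\kappa}\|v\|_\infty^{p-1}\max_{[0,1]}a$, the map $\mathcal F$ is thus a contraction of $\{0\le V\le M\}$ for small $T$. This $T$ depends only on upper bounds for $\|v\|_\infty$, $1/z_0$, $a$ and $b$. Local existence and the blow-up alternative follow. Uniqueness follows from \eqref{e:lip} and Gronwall's inequality.

Finally, let $T<T_*$, let $V$ be the fixed point for $X$, and let $\tilde V$ be the one for a path $\tilde X$ within distance $1$ of $X$. As long as $\tilde V\le 1+\max V$, the same estimates give
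\[
\|V(t)-\tilde V(t)\|_\infty\le C\max_{[0,T]}|X-\tilde X|+C\int_0^t\|V-\tilde V\|_\infty\dif\tau .
\]
Gronwall's inequality and the blow-up alternative yield the last assertion.
\end{proof}

In particular, for Brownian noise $T_*$ is a stopping time and the solution is adapted. So \eqref{e:change} gives the unique maximal strong solution of \eqref{e:SGM}. The lower bound for $\xi$ in Theorem \ref{t:main}(a) is the inequality $z\ge z_0$.

In the rest of the paper we write
\[
n=\frac1{\rho_d}=\frac d2+1,\qquad r=\frac1\rho=\frac{\alpha}{p-1}.
\]

\section{Global existence}

\subsection{A priori estimates}

It is essential for Theorem \ref{t:corner} that the first constant in the next lemma does not depend on $\Om$.

\begin{lem}\label{l:form}
There are constants $A$, depending only on $d$, and $C_\Om$, depending only on $\Om$, such that for all $0\le W\in L^n(\Om)$ and $\phi\in H^1(\Om)$,
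\[
\int_\Om W\phi^2\le\int_\Om|\nabla\phi|^2+\Big(A\int_\Om W^n+C_\Om\Big)\int_\Om\phi^2 .
\]
\end{lem}

\begin{proof}
We use the standard IMS localisation. The Gagliardo-Nirenberg inequality
\[
\|f\|_{L^{2+4/d}}^2\le C_d\,\|\nabla f\|_{L^2}^{2(1-1/n)}\|f\|_{L^2}^{2/n}
\]
holds on $\R^d$. By flattening and even reflection it also holds on the epigraph of any $1$-Lipschitz function, with a constant depending only on $d$. Choose finitely many smooth functions $\chi_i$ with $\sum_i\chi_i^2=1$ on $\Ob$, each supported in a ball which lies in $\Om$ or in which $\Om$ coincides, after a rotation, with such an epigraph. For $f=\chi_i\phi$, H\"older's and Young's inequalities give
\[
\int_\Om Wf^2\le\|W\|_{L^n}\|f\|^2_{L^{2+4/d}}\le\int_\Om|\nabla f|^2+A\int_\Om W^n\int_\Om f^2 .
\]
Now sum over $i$ and use $\sum_i|\nabla(\chi_i\phi)|^2=|\nabla\phi|^2+\phi^2\sum_i|\nabla\chi_i|^2$.
\end{proof}

Let $(U,z)$ be the maximal solution of \eqref{e:path}, and set
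\[
V=az^{-\kappa}U^{p-1},\qquad \Lambda(t)=\int_0^t\!\!\int_\Om V^n\,\dif x\,\dif\tau .
\]

\begin{lem}\label{l:energy}
For every $\ell\ge2$ there is $A_\ell$, depending only on $d$ and $\ell$, such that
\begin{equation}\label{e:energy}
\int_\Om U^\ell(t)\le\re^{4C_\Om t+A_\ell\Lambda(t)}\int_\Om v^\ell,\qquad t<T_* .
\end{equation}
If $T_*<\infty$, then $\Lambda(t)\to\infty$ as $t\uparrow T_*$.
\end{lem}

\begin{proof}
Put $\phi=U^{\ell/2}$ and $W=\frac{\ell^2}{4(\ell-1)}V$. By Lemma \ref{l:form},
\[
\frac{\dif}{\dif t}\int_\Om\phi^2=\frac{4(\ell-1)}{\ell}\Big(\int_\Om W\phi^2-\int_\Om|\nabla\phi|^2\Big)
\le4\Big(A\int_\Om W^n+C_\Om\Big)\int_\Om\phi^2 ,
\]
which gives \eqref{e:energy}. Suppose that $T_*<\infty$ and $\Lambda$ is bounded. Taking $\ell=2dp$, we see that $az^{-\kappa}U^p$ is bounded in $L^{2d}(\Om)$ on $[0,T_*)$. The Neumann heat semigroup satisfies $\|\re^{t\Delta}f\|_\infty\le C(1+t^{-1/4})\|f\|_{L^{2d}}$. So $U$ is bounded by Duhamel's formula, contradicting Lemma \ref{l:local}.
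\end{proof}

\subsection{Proof of Theorems \ref{t:main}(a) and \ref{t:corner}(a)}

Here $r\ge n$ and $\kappa r\ge1$. Suppose that $T_*<\infty$ for some continuous path $X$. By Lemma \ref{l:energy} it suffices to show that $\Lambda$ is bounded. Constants $C$ may depend on $X$, $T_*$ and the data, but not on $t<T_*$. The equation for $z$ gives
\begin{equation}\label{e:Vr}
\int_\Om V^r=\frac{|\Om|}{1+\beta}\,\frac{a^r}{b}\,\frac{z'}{z^{\kappa r}} .
\end{equation}

If $\rho<\kappa$, then $\kappa r>1$, and the right-hand side of \eqref{e:Vr} is integrable on $[0,T_*)$. Since $V^n\le1+V^r$, the function $\Lambda$ is bounded.

Let now $\rho=\kappa$. By \eqref{e:ab} the noise cancels in \eqref{e:Vr}, and
\[
\int_0^t\!\!\int_\Om V^r=\frac{|\Om|}{1+\beta}\log\frac{z(t)}{z_0}.
\]
We have $V^n\le\delta V^r+C_\delta$ for every $\delta>0$ if $r>n$, and for $\delta=1$ if $r=n$. Hence
\begin{equation}\label{e:log}
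\Lambda(t)\le C+\frac{\delta|\Om|}{1+\beta}\log\frac{z(t)}{z_0}.
\end{equation}
Take $\ell=\max\{\alpha,2\}$. By H\"older's inequality and \eqref{e:energy},
\[
z'\le C\Big(\int_\Om U^\ell\Big)^{\alpha/\ell}\le C\Big(\frac z{z_0}\Big)^\theta,\qquad
\theta=\frac{\alpha A_\ell}{\ell}\,\frac{\delta|\Om|}{1+\beta}.
\]
If $r>n$, we choose $\delta$ so small that $\theta\le1$. If $r=n$, then $\alpha=(p-1)n$, so $c_1:=\ell/(\alpha A_\ell)$ depends only on $d$ and $p$, and $\theta\le1$ when $|\Om|\le c_1(1+\beta)$. In both cases $z'\le Cz$. Thus $z$ is bounded on $[0,T_*)$, and by \eqref{e:log} so is $\Lambda$. \qed

\section{Finite time blow-up}

Since $a(0)=b(0)=1$, for every continuous path $X$ there is $t_0=t_0(X)>0$ such that
\begin{equation}\label{e:t0}
\tfrac12\le a\le2,\qquad b\le2\qquad\text{on }[0,t_0].
\end{equation}
We shall construct data $v_j$ and numbers $t_j\to0$, both independent of $X$, such that
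\begin{equation}\label{e:goal}
T_*(v_j,\zeta)\le t_j\qquad\text{whenever }t_j<t_0(X).
\end{equation}
This implies parts (b) of both theorems.

\subsection{Spatially constant solutions}

When $\rho>\kappa$, blow-up already occurs in the kinetic system (compare \cite{NST}). Let $\sigma=p-1-\alpha\kappa>0$, and take $v\equiv j$, where $j$ is so large that $j^\alpha>z_0$ and $\alpha j^\sigma>4(1+\beta)$. Then $U$ is constant in space and $U\ge j$. At any time $t\le t_0$ with $z=U^\alpha$ we would have
\[
(\log z)'=(1+\beta)b\le2(1+\beta)<\tfrac\alpha2j^\sigma\le\alpha aU^\sigma=(\log U^\alpha)'.
\]
So $z<U^\alpha$ persists, and $U'\ge\frac12U^{1+\sigma}$ for $t<\min\{t_0,T_*\}$. This gives \eqref{e:goal} with $t_j=2/(\sigma j^\sigma)$.

\subsection{A Hessian estimate}

In this subsection we study the scalar problem
\begin{equation}\label{e:scalar}
\p_tU=\Delta U+g(t)U^p,\qquad\p_\nu U=0,\qquad U(0)=v>0,
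\end{equation}
with a given continuous function $g>0$. The function $w=U^{1-p}/(p-1)$ satisfies
\begin{equation}\label{e:w}
\p_tw=\Delta w-k\frac{|\nabla w|^2}{w}-g(t),\qquad k=\frac p{p-1}>1.
\end{equation}
For smooth $v$, all spatial derivatives of $w$ exist in $\Om$ and are $C^1$ in time, up to $t=0$.

We may assume that $0\in\Om$. Fix an open ball $D$ centred at $0$ with $\overline D\subset\Om$. Let $D'$ and $D''$ be the concentric balls of one half and one quarter of its radius. For each $s_0>0$ fix $\psi\in C^\infty(\Ob)$ which is positive on $\Ob\setminus\{0\}$, constant near $\p\Om$, and equal to $|x|^2/(4ks_0)$ on $D$. Our data are
\begin{equation}\label{e:data}
v=\big((p-1)(m_0+\psi)\big)^{-1/(p-1)},\qquad\text{that is,}\qquad w(0)=m_0+\psi,
\end{equation}
with $0<m_0\le1$. Define
\[
m(t)=\min_{\overline D}w(\cdot,t),\qquad s(t)=s_0+\int_0^t\frac{\dif\tau}{m(\tau)} .
\]
We shall often use $s$ as a time variable, with $\dif t=m\,\dif s$.

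\begin{proposition}\label{p:hess}
There is $N_0=N_0(d,p)$ with the following property. For all $N\ge N_0$, $s_0>0$ and $G>0$ there are $c>0$ and $m_*\in(0,1]$ such that, if $m_0\le m_*$, if $U$ solves \eqref{e:scalar}, \eqref{e:data} on $[0,T]$, and if
\begin{equation}\label{e:hyp}
\frac{2N}{s(t)}\le g(t)\le G\qquad\text{on }[0,T],
\end{equation}
then for all $t\in[0,T]$ we have
\begin{equation}\label{e:decay}
m(t)\le m_0\Big(\frac{s_0}{s(t)}\Big)^N,\qquad t\le m_0s_0,
\end{equation}
and there is $x(t)\in D$ such that
\begin{equation}\label{e:lower}
w(x,t)\ge m(t)+\frac{|x-x(t)|^2}{8k\,s(t)}\quad\text{in }D,\qquad w(x,t)\ge c\quad\text{in }\Om\setminus D.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ denotes constants depending only on $d$ and $p$. For $y\ge0$ put
\[
J_i(y,t)=\int_0^t\frac{\dif\tau}{(y+m(\tau))^i},\qquad S(y,t)=s_0+J_1(y,t),\qquad Z(y,t)=yJ_2(y,t).
\]
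The function $S$ is nonincreasing in $y$, and $s_0\le S\le S(0,t)=s(t)$. Unless another argument is shown, these functions are evaluated at
\[
y=y(x,t):=w(x,t)-m(t),\qquad x\in\overline D .
\]

We use a continuity argument. Assume that on an interval $[0,T']\subset[0,T]$,
\begin{equation}\label{e:boot}
m(t)\text{ is attained in }D',\qquad \frac{\Id}{5kS}\le D^2w\le\frac{3\,\Id}{kS}\quad\text{on }\overline D .
\end{equation}
We shall prove that, on the same interval,
\begin{equation}\label{e:improved}
m(t)\text{ is attained in }\overline{D''},\qquad \frac{\Id}{4kS}\le D^2w\le\frac{2\,\Id}{kS}\quad\text{on }\overline D .
\end{equation}
At $t=0$ we have $S=s_0$ and $D^2w=\Id/(2ks_0)$, so \eqref{e:improved} holds. Moreover \eqref{e:improved} is a closed condition, and its validity at one time implies \eqref{e:boot} at nearby times. It will follow that \eqref{e:improved} holds on all of $[0,T]$.

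\medskip
\noindent{\bf (Step 1) The minimum.}
By \eqref{e:boot}, $w(\cdot,t)$ has a unique minimum point $x(t)$ in $\overline D$, which is interior and nondegenerate. So $x(t)$ and $m(t)$ are $C^1$. If $N\ge3d$, then \eqref{e:w} and \eqref{e:hyp} give
\begin{equation}\label{e:mprime}
m'(t)=\Delta w(x(t),t)-g(t)\le\frac{3d}{ks}-\frac{2N}s\le-\frac Ns .
\end{equation}
Since $s'=1/m$, both $m$ and $ms^N$ are nonincreasing. Hence $t=\int_{s_0}^{s(t)}m\,\dif s\le m_0s_0/(N-1)$, and \eqref{e:decay} holds on $[0,T']$.

\medskip
\noindent{\bf (Step 2) $S$ varies slowly in $y$.}
We claim that
\begin{equation}\label{e:slow}
wJ_2\le\frac{6S}{N-1}.
\end{equation}
Fix $(x,t)$. Let $t_1=t$ if $y\le m(t)$, let $t_1=0$ if $y\ge m_0$, and otherwise define $t_1\in(0,t)$ by $m(t_1)=y$. Write $m_1=m(t_1)$ and $s_1=s(t_1)$.

For $0\le\tau<t_1$ we have $y\le m_1\le m(\tau)$, $w\le2m_1$ and $m_1/m(\tau)\le(s(\tau)/s_1)^N$. Thus
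\[
\int_0^{t_1}\frac{w\,\dif\tau}{(y+m(\tau))^2}\le2\int_{0}^{s_1}\Big(\frac s{s_1}\Big)^N\dif s=\frac{2s_1}{N+1},\qquad
S\ge s_0+\int_0^{t_1}\frac{\dif\tau}{2m(\tau)}\ge\frac{s_1}2 .
\]
For $t_1<\tau\le t$ we have $y\ge m_1$, $w\le y+m(\tau)$ and $m(\tau)/m_1\le(s_1/s(\tau))^N$. Thus
\[
\int_{t_1}^t\frac{w\,\dif\tau}{(y+m(\tau))^2}\le\int_{t_1}^t\frac{\dif\tau}{m_1}\le\int_{s_1}^\infty\Big(\frac{s_1}s\Big)^N\dif s=\frac{s_1}{N-1}.
\]
This proves \eqref{e:slow}. We have $\p_yJ_i=-iJ_{i+1}$, and $J_{i+1}\le J_i/w$ because $y+m(\tau)\ge w$. Since $y\le w$, \eqref{e:slow} yields
\begin{equation}\label{e:SZ}
Z+w\big(|S_y|+|Z_y|\big)+w^2\big(|S_{yy}|+|Z_{yy}|\big)\le\frac{CS}N .
\end{equation}

\medskip
\noindent{\bf (Step 3) The gradient.}
Write $x=x(t)+l_0e$ with $|e|=1$, $l_0\ge0$, and let $\varphi(l)=y(x(t)+le,t)$ for $0\le l\le l_0$. This function is convex and $\varphi(0)=\varphi'(0)=0$. By \eqref{e:boot}, the operator norm of $D^2w$ on the segment is at most $15\varphi''$, so $|\nabla w(x,t)|\le15\varphi'(l_0)$. Also $\varphi(l)\le y(x,t)$, so $\varphi''\le3/(kS)$ with $S$ evaluated at $y(x,t)$. Hence $\varphi'(l_0)^2=2\int_0^{l_0}\varphi''\varphi'\,\dif l\le6y/(kS)$, and
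\begin{equation}\label{e:grad}
P:=\frac{|\nabla w|^2}w\le\frac{Cy}{wS}\le\frac CS .
\end{equation}

\medskip
\noindent{\bf (Step 4) Away from the peak.}
By \eqref{e:w}, \eqref{e:boot} and \eqref{e:grad}, $|\p_tw|\le G_1:=G+C/s_0$ on $\overline D$. Let $4c$ be the minimum of $\psi$ on $\Ob\setminus D''$. Take $m_*$ so small that $m_*(1+G_1s_0)\le c$ and $m_*s_0\le1$. Since $t\le m_0s_0$, we get $w\ge3c$ on $\overline D\setminus D''$, whereas $m(t)\le m_0\le c$. This proves the first part of \eqref{e:improved}, and it shows that $y\ge c$ on $\p D$.

On $\Om\setminus\overline{D''}$, compare $U$ with the spatially constant supersolution corresponding to $w=3c-Gt$. This gives $w\ge3c-Gt\ge2c$ there, which contains the second part of \eqref{e:lower}. Also $w\le1+\max\psi$, since $U\ge\min v$.

So on $(\Om\setminus\overline{D''})\times[0,T']$ the function $U$ lies between two positive constants, and on $\Om\setminus\overline{D''}$ its initial value is bounded in $C^6$. The coefficient $g$ is bounded by $G$ and does not depend on $x$. Differentiating \eqref{e:scalar} in $x$ and applying the interior parabolic $L^p$ estimates up to $t=0$ (\cite[Ch.~IV]{LSU}), we bound the spatial derivatives of $U$ of order at most four near $\p D$. None of these bounds depends on $m_0$, $T'$ or $g$. The equation then bounds $\p_tD^2w$ on $\p D$. After decreasing $m_*$ we therefore have
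\begin{equation}\label{e:bdry}
\frac{\Id}{3ks_0}<D^2w<\frac{\Id}{k(s_0+t/c)}\le\frac{\Id}{kS}\qquad\text{on }\p D\times[0,T'].
\end{equation}

\medskip
\noindent{\bf (Step 5) The maximum principle.}
Let
\[
L=\p_t-\Delta+\frac{2k}w\nabla w\cdot\nabla .
\]
For a fixed unit vector $e$ put $\lambda=\p_e^2w$. Differentiating \eqref{e:w} twice in the direction $e$, we find
\[
L\lambda=-\frac{2k}w\Big|D^2w\,e-\frac{\p_ew}w\nabla w\Big|^2+\frac{kP}w\lambda .
\]
At a point where $e$ is an eigenvector of $D^2w$ this becomes
\begin{equation}\label{e:Llambda}
L\lambda=-\frac{2k}w\lambda^2+\mathcal R,\qquad|\mathcal R|\le\frac kw\big(5\lambda P+2P^2\big).
\end{equation}
By \eqref{e:boot} and \eqref{e:grad} there is $K=K(d,p)$ such that
\begin{equation}\label{e:R}
(4kS)^2|\mathcal R|\le\frac{Ky}{w^2}.
\end{equation}
With this $K$ define
\[
\Sigma_+=kS-KZ,\qquad\Sigma_-=3kS+KZ .
\]
If $N_0$ is large, \eqref{e:SZ} gives
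\begin{equation}\label{e:Sigma}
\tfrac12kS\le\Sigma_+\le kS,\qquad3kS\le\Sigma_-\le4kS .
\end{equation}
The partial time derivatives at fixed $y$ are
\begin{equation}\label{e:Sigmat}
(\Sigma_+)_t=\frac kw-\frac{Ky}{w^2},\qquad(\Sigma_-)_t=\frac{3k}w+\frac{Ky}{w^2}.
\end{equation}
For $\Sigma=\Sigma_\pm$, regarded as a function of $(x,t)$ through $y(x,t)$, the chain rule gives
\[
-\Sigma^2L\Big(\frac1\Sigma\Big)=\Sigma_t+E,\qquad
E=\Sigma_y\,Ly-\Sigma_{yy}|\nabla w|^2+\frac{2\Sigma_y^2}\Sigma|\nabla w|^2 .
\]
By \eqref{e:w} and the identity in \eqref{e:mprime}, the coefficient $g$ cancels in $Ly$:
\[
Ly=kP-\Delta w(x(t),t),\qquad\text{so}\qquad|Ly|\le\frac CS+\frac{3d}{ks}\le\frac CS .
\]
Together with \eqref{e:SZ} and \eqref{e:grad}, this gives $|E|\le C/(Nw)$. We now fix $N_0=N_0(d,p)$ so large that also $|E|<k/w$.

We claim that
\begin{equation}\label{e:barrier}
\frac{\Id}{\Sigma_-}<D^2w<\frac{\Id}{\Sigma_+}\qquad\text{on }\overline D\times[0,T'].
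\end{equation}
This is true at $t=0$, and on $\p D$ by \eqref{e:bdry} and \eqref{e:Sigma}. If it fails, there are a first time $t>0$, a point $x\in D$ and a unit eigenvector $e$ of $D^2w(x,t)$ such that $\lambda=1/\Sigma_+$ or $\lambda=1/\Sigma_-$ at $(x,t)$.

In the first case $\lambda-1/\Sigma_+$ attains its maximum over $D\times[0,t]$ at $(x,t)$, so $L(\lambda-1/\Sigma_+)\ge0$ there. But \eqref{e:Llambda}--\eqref{e:Sigmat} give
\[
\Sigma_+^2L\Big(\lambda-\frac1{\Sigma_+}\Big)=-\frac{2k}w+\Sigma_+^2\mathcal R+\frac kw-\frac{Ky}{w^2}+E\le-\frac kw+E<0 .
\]
In the second case $L(\lambda-1/\Sigma_-)\le0$ at $(x,t)$, whereas
\[
\Sigma_-^2L\Big(\lambda-\frac1{\Sigma_-}\Big)=-\frac{2k}w+\Sigma_-^2\mathcal R+\frac{3k}w+\frac{Ky}{w^2}+E\ge\frac kw+E>0 .
\]
Both cases are impossible, so \eqref{e:barrier} holds. With \eqref{e:Sigma} it gives \eqref{e:improved}.

Thus all the estimates above hold on $[0,T]$. In particular $D^2w\ge\Id/(4ks)$ on $\overline D$, and Taylor's formula at $x(t)$ gives the first part of \eqref{e:lower}.
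\end{proof}

\subsection{Proof of Theorems \ref{t:main}(b) and \ref{t:corner}(b)}

The case $\rho>\kappa$ was settled in Section 4.1. It remains to treat $\rho>\rho_d$, that is $r<n$, and the case $\rho=\kappa=\rho_d$.

Let $(U,z)$ solve \eqref{e:path} with the data \eqref{e:data}. Then $U$ solves \eqref{e:scalar} with $g=az^{-\kappa}$, and by \eqref{e:t0},
\[
\tfrac12z^{-\kappa}\le g\le G:=2z_0^{-\kappa}\qquad\text{for }t<\min\{t_0,T_*\}.
\]
Below we choose first $N\ge N_0$, then $s_0$, and then $\bar m\le m_*$, all independent of $X$, so that $s_0g(0)\ge4N$ and the following holds for $m_0\le\bar m$ and $T<\min\{t_0,T_*\}$:
\begin{equation}\label{e:close}
sg\ge2N\ \text{ on }[0,T]\quad\Longrightarrow\quad sg\ge4N\ \text{ on }[0,T].
\end{equation}
By continuity, \eqref{e:hyp} then holds for all $t<\min\{t_0,T_*\}$, and \eqref{e:decay} gives $\min\{t_0,T_*\}\le m_0s_0$. Taking $m_0=\bar m/j$ and $t_j=\bar ms_0/j$, we obtain \eqref{e:goal}.

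To prove \eqref{e:close}, assume its left-hand side, so that Proposition \ref{p:hess} applies on $[0,T]$. We have
\begin{equation}\label{e:z}
z(t)\le z_0+\frac{2(1+\beta)}{(p-1)^r|\Om|}\int_0^t\!\!\int_\Om w^{-r}\,\dif x\,\dif\tau .
\end{equation}
For every $\gamma>d/2$, \eqref{e:lower} gives
\[
\int_Dw^{-\gamma}\dif x\le\int_{\R^d}\Big(m+\frac{|x|^2}{8ks}\Big)^{-\gamma}\dif x=C_\gamma\,s^{d/2}m^{d/2-\gamma},
\]
where $C_\gamma$ depends only on $\gamma$, $d$ and $p$. Since $\dif\tau=m\,\dif s$,
\begin{equation}\label{e:mass}
\int_0^t\!\!\int_Dw^{-\gamma}\dif x\,\dif\tau\le C_\gamma\int_{s_0}^{s(t)}s^{d/2}m^{n-\gamma}\,\dif s .
\end{equation}

\medskip
\noindent\emph{The case $r<n$.}
Fix $\gamma$ with $\max\{r,d/2\}<\gamma<n$. Choose $N\ge N_0$ with $N(n-\gamma)\ge n+1$, and then $s_0=8N(2z_0)^\kappa$. By \eqref{e:decay}, the right-hand side of \eqref{e:mass} is at most $C_\gamma m_0^{n-\gamma}s_0^n$. We use $w^{-r}\le1+w^{-\gamma}$ in $D$ and $w\ge c$ outside $D$. Then \eqref{e:z} gives
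\[
z(t)\le z_0+C'\big(m_0+m_0^{n-\gamma}\big),
\]
with $C'$ independent of $m_0$, $T$ and $X$. If $\bar m$ is small, then $z\le2z_0$. Hence $sg\ge\frac12s_0(2z_0)^{-\kappa}=4N$.

\medskip
\noindent\emph{The case $r=n$, $\kappa=1/n$.}
Take $N=N_0$ and $\gamma=n$. The right-hand side of \eqref{e:mass} is at most $C_ns(t)^n$. Therefore
\[
z(t)\le z_0+C'm_0+\frac{C_0(1+\beta)}{|\Om|}\,s(t)^n,\qquad C_0=\frac{2C_n}{(p-1)^n},
\]
where $C'$ is again independent of $m_0$, $T$ and $X$. The number
\[
c_2:=2C_0(8N_0)^n
\]
depends only on $d$ and $p$. Choose $s_0$ with $s_0^n\ge4z_0(8N_0)^n$, and then $\bar m$ with $C'\bar m\le z_0$. If $|\Om|\ge c_2(1+\beta)$, we obtain
\[
\frac z{s^n}\le\frac{2z_0}{s_0^n}+\frac{C_0}{c_2}\le(8N_0)^{-n},\qquad\text{so}\qquad sg\ge\frac12\Big(\frac z{s^n}\Big)^{-1/n}\ge4N_0 .
\]

In both cases the choice of $s_0$ also gives $s_0g(0)\ge4N$. The proof is complete. \qed

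\begin{rem}
The two cases behave differently at the blow-up time. For $\rho>\rho_d$ the inhibitor of our solutions stays bounded. For $\rho=\kappa=\rho_d$, every solution with $T_*<\infty$ satisfies $\xi(t)\to\infty$ as $t\uparrow T_*$, by Lemma \ref{l:energy} and \eqref{e:log}.
\end{rem}

\begin{rem}
If $\e>0$, no non-random datum gives $\PP(T_*\le t)=1$ for a finite $t$. Indeed, since $z\ge z_0$, comparison with an ordinary differential equation shows that $T_*>t$ whenever $(p-1)\|v\|_\infty^{p-1}z_0^{-\kappa}\int_0^ta\,\dif\tau<1$. This condition defines a nonempty open set of paths, which has positive Wiener measure. So the limit in Theorem \ref{t:main}(b) cannot be attained.
\end{rem}

\section{Large deviations}

Because global existence holds for every continuous path, the large deviation principle of \cite{WXZZ} extends to the new range. Let $H$ be the space of absolutely continuous $h:[0,1]\to\R$ with $h(0)=0$ and $\|h\|_H=\|\dot h\|_{L^2}<\infty$. For $h\in H$, let $(u_h,\xi_h)$ solve \eqref{e:SGM} with $\e\,\dif B_t$ replaced by $\dot h(t)\,\dif t$.

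\begin{thm}
Assume the hypotheses of Theorem \ref{t:main}(a) or of Theorem \ref{t:corner}(a). Let $(u_\e,\xi_\e)$ solve \eqref{e:SGM} with $\e\,\dif B_t$ replaced by $\sqrt\e\,\dif B_t$. As $\e\to0$, this family satisfies the large deviation principle in $C([0,1];C(\Ob)\times\R)$ with speed $1/\e$ and good rate function
\[
I(u,\xi)=\inf\Big\{\tfrac12\|h\|_H^2:\ h\in H,\ (u_h,\xi_h)=(u,\xi)\Big\},\qquad\inf\emptyset=\infty .
\]
\end{thm}

\begin{proof}
Let $\Gamma(X)=(u,\xi)$ be defined on $[0,1]$ by \eqref{e:change} and \eqref{e:path}. By Section 3 and Lemma \ref{l:local}, $\Gamma$ is defined and continuous on the whole space of continuous paths starting at $0$. The chain rule gives $(u_h,\xi_h)=\Gamma(h)$, and Section 2 gives $(u_\e,\xi_\e)=\Gamma(X^\e)$ with $X^\e_t=\sqrt\e B_t-\e t/2$. By Schilder's theorem \cite[Theorem 5.2.3]{DZ}, $\sqrt\e B$ satisfies the large deviation principle with good rate function $\frac12\|h\|_H^2$. So does $X^\e$, which is within distance $\e/2$ of $\sqrt\e B$ and hence exponentially equivalent to it \cite[Theorem 4.2.13]{DZ}. The contraction principle \cite[Theorem 4.2.1]{DZ} completes the proof.
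\end{proof}

\section{Discussion and Outlook}

Our proofs use only the continuity of $X$. Hence Theorems \ref{t:main} and \ref{t:corner} remain valid, with the lower bound $\xi(t)\ge\zeta\re^{-t+X_t}$, for any continuous driving process for which the equation is interpreted through \eqref{e:change}. Fractional Brownian motion is one example. We have assumed $p>1$. For $p\le1$ blow-up cannot occur, because $U^p\le1+U$ and $z\ge z_0$.

If the activator has diffusion coefficient $d_1$, a dilation reduces the system to \eqref{e:SGM} on a domain of volume $d_1^{-d/2}|\Om|$. So on a fixed domain and for $\rho=\kappa=\rho_d$, all solutions are global when the activator diffuses fast, and blow-up occurs when it diffuses slowly. The exponents $(p,q,\alpha,\beta)=(2,1,2,1)$ in the plane are an example.

One case of the global existence problem is not settled here, namely $\rho=\kappa=\rho_d$ with $c_1<|\Om|/(\beta+1)<c_2$. We do not know whether a single critical volume separates the two behaviours. The system has no comparison principle, and it is not clear that blow-up is monotone in the volume. The long time behaviour of the global solutions, including the question of ergodicity raised in \cite{WXZZ}, is not addressed by our estimates either.

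\end{document}
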